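\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\newcommand{\sg}{\mathrm{sgn}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Infinitesimal rigidity of plane frameworks with odd dihedral symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a combinatorial characterisation of symmetry-generic infinitesimal rigidity in the plane for the dihedral group $\mathcal C_{nv}$, for every odd $n\geq3$. Bars may be fixed by reflections and one joint may lie at the centre; the group acts freely on the other joints. There is one count for each irreducible representation. For the two-dimensional representations the count has a correction term, which comes from two explicit families of circuits, called necklaces and chains. This term can be omitted if and only if $n$ is a prime power.
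\end{abstract}

\section{Introduction}

Symmetry can make a bar-joint framework flexible even though its graph is generically rigid. One would therefore like to know which graphs are infinitesimally rigid when the joints are placed as generically as a given point group allows.

If only symmetric motions are considered, the problem is that of forced-symmetric rigidity. In the plane it was solved for reflections and rotations by Malestein and Theran \cite{MT}. Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} solved it for the dihedral groups $\mathcal C_{nv}$ with $n$ odd, acting freely on the joints.

If all motions are considered, every irreducible representation has to be analysed. For free actions this was done by Schulze and Tanigawa \cite{ST} for $\mathcal C_s$, $\mathcal C_2$ and $\mathcal C_3$, and by Ikeshita and Tanigawa (see \cite{Ik}) for rotation groups of odd order below $1000$. La Porta and Schulze extended these results to non-free actions \cite{LS,LS2}, and added the rotation groups of order $4$ and $6$. All these groups are abelian. In \cite{LS} the groups $\mathcal C_{nv}$ with $n$ odd are posed as an open problem, even for free actions, because they have two-dimensional irreducible representations.

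In this paper we solve that problem for every odd $n$ when the action on the joints is free (Theorem~\ref{main}), or free except for a joint at the centre (Corollary~\ref{centre}). The criterion is an equivariant form of the covering condition of Lov\'asz and Yemini \cite{LY}, with one correction. If $n$ is not a prime power, there are flexible graphs that satisfy all the uncorrected counts (Corollary~\ref{pp}), and we identify the circuits responsible. We do not treat other joints on mirror lines.

We regard the directions of the bars as variables. This idea is due to Whiteley \cite{Wh} and was used for symmetric frameworks in \cite{MT}. For a two-dimensional representation the bars then become null vectors of a quadratic form in four variables, a setting related to that of Raz \cite{Raz}. The forced-symmetric theorem of \cite{JKT} is used as an input.

Section~\ref{sym} defines the counts, and Section~\ref{orb} sets up the orbit matrices. Necessity is shown in Section~\ref{nec}. Sections~\ref{reg} and~\ref{sing} contain the inductive arguments, and Section~\ref{suf} the main results. Section~\ref{fut} lists the cases that remain.

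\section{Infinitesimal rigidity of symmetric frameworks}\label{sym}

Throughout, $n\ge3$ is odd and $\Gamma=\mathcal C_{nv}\subset O(\mathbb R^2)$ has order $2n$. It acts on a finite simple graph $\tilde G=(\tilde V,\tilde E)$, freely on $\tilde V$, and $V=\tilde V/\Gamma$. The configuration $p:\tilde V\to\mathbb R^2$ is equivariant, and the coordinates of orbit representatives are algebraically independent. Such a $p$ maximises the rank of the rigidity matrix among symmetric configurations, and has no three collinear points.

\subsection{Gain sparsity}

An \emph{edge} is any orbit of pairs of vertices, whether or not it lies in $\tilde E$. It is \emph{fixed} if it is the orbit of $\{y,sy\}$ for a reflection $s$, and \emph{free} otherwise. A \emph{loop} is the orbit of $\{x,\alpha x\}$ for a rotation $\alpha\ne1$. A \emph{graph} $S$ consists of vertex orbits and free edges; it is a gain graph in the sense of \cite{JKT,LS}. Fixed edges are always listed separately. The \emph{group} of a connected graph, with or without added fixed edges, is the stabiliser of a component of its lift. Put
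\[
\delta(S)=2|V(S)|-|E(S)|,\qquad\text{so that}\qquad \delta(S\cup S')+\delta(S\cap S')=\delta(S)+\delta(S').
\]
A graph is \emph{sparse} if every connected subgraph with an edge has $\delta\ge3$ when its group is trivial, $\delta\geq2$ when its group has order two, and $\delta\geq1$ otherwise. A connected sparse graph attaining its bound $\ell$ is \emph{$\ell$-tight}. A \emph{circuit} is a minimal non-sparse graph. It is \emph{full} if $\delta=0$, that is, if its group contains a non-trivial rotation. It is \emph{dihedral} if its group also contains a reflection.

\subsection{Motions}

Let $\tau=\mathbb C^2$ be the standard representation. The irreducible representations are $1$, $\sg$ and $\rho_j$ for $1\le j\le(n-1)/2$, with $\rho_1=\tau$. Identify rotations with $n$th roots of unity. Then $\alpha$ acts on $\rho_j$ by $\mathrm{diag}(\alpha^j,\alpha^{-j})$, one reflection swaps the coordinates, and the real vectors are those of the form $(z,\bar z)$. We write $\wedge$ for the determinant of two vectors of $\tau$ or of $\rho_j$.

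A \emph{$\rho$-map} is an equivariant map $m:\tilde V\to\tau\otimes\rho$. Write $m_{xy}=m_x-m_y$, or $m_e$ if $e=xy$. We say $m$ \emph{collapses} $e$ if $m_e=0$. It is a \emph{$\rho$-motion} of a set of edges if $m_e\in p_e\otimes\rho$ for each of them. It is \emph{trivial on} $X\subseteq\tilde V$ if $m_x=p_x\otimes\theta+c$ on $X$ for some constants $\theta$ and $c$. Turning all velocities through a right angle and decomposing shows that $(\tilde G,p)$ is infinitesimally rigid if and only if, for every irreducible $\rho$, every $\rho$-motion is trivial on $\tilde V$. Note that the forced-symmetric motions correspond to $\rho=\sg$.

For $\rho=\rho_j$, view $\tau\otimes\rho$ as the $2\times2$ matrices, with the invariant quadratic form $\det$ and its polar form $\langle\,,\rangle$. The \emph{null} vectors are the tensors $t\otimes\theta$. The planes of null vectors form two families, $\tau\otimes r$ and $t\otimes\rho$, which are exchanged by any orthogonal reflection. The diagonal and antidiagonal matrices form orthogonal invariant planes $A$ and $B$. Neither contains a non-zero real null vector. A rotation $\alpha$ turns $A$ by $\alpha^{1+j}$ and $B$ by $\alpha^{1-j}$. Put
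\[
K_0=\{\alpha:\alpha^j=1\},\qquad K_\pm=\{\alpha:\alpha^{1\pm j}=1\}.
\]
These groups pairwise intersect trivially. A subgroup of $\Gamma$ is \emph{standard} if its rotations lie in one of them.

A \emph{half-reflection} is a linear map that agrees with a reflection of $\Gamma$ on one of $A,B$ and is the identity on the other. It is an orthogonal reflection, and we call its normal vectors \emph{axial}. The half-reflections generate the group $\Gamma/K_+\times\Gamma/K_-$, which contains $\Gamma$.

\subsection{Necklaces and chains}

Fix $\rho=\rho_j$. A \emph{core} of type $\pm$ is a $1$-tight graph whose group lies in $K_\pm$. Given disjoint cores in a circuit $C$, form $\hat C$ from the lift of $C$ as follows. For each core of type $\pm$ and each component of its lift, contract the $K_\pm$-orbit of that component to one vertex, called a \emph{bead}. The \emph{plane} of the bead is $A$ for type $+$ and $B$ for type $-$.

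\begin{definition}
A \emph{necklace} consists of pairs $\{x_i,x_{i+1}\}$, $0\le i<k$. Here $x_0,\dots,x_k$ are beads of alternating types, $x_0,\dots,x_{k-1}$ lie in distinct orbits, and $x_k=sx_0$ for a reflection $s$.

A \emph{chain} consists of pairs $\{x_i,x_{i+1}\}$ and $\{x_i,g_ix_{i+1}\}$, $0\le i<k$, with $g_i\in\Gamma$. Here the $x_i$ lie in distinct orbits and exactly $x_0$ and $x_k$ are beads. Moreover $g_i=R_iR_{i+1}$ for half-reflections $R_0,\dots,R_k$, where $R_0$ and $R_k$ are the identity on the planes of $x_0$ and $x_k$ respectively.

The circuit $C$ is \emph{exceptional} if, for some choice of cores, there is a necklace or chain on vertices of $\hat C$ with the following property. Each of its pairs lies in the vertex set of a Laman subgraph of $\hat C$, called its \emph{link}, and no two edges of the links are in the same orbit. (A single edge is a Laman graph.)
\end{definition}

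\subsection{The counts}

For $X\subseteq\tilde V$ with $|X|\ge2$ and setwise stabiliser $K=K_X$, put
\[
b_\rho(X)=2\dim\rho\cdot|X|/|K|-d_\rho(K),\qquad d_\rho(K)=\dim\rho^K+\dim(\tau\otimes\rho)^K.
\]
The values of $d_\rho(K)$ are as follows.
\begin{center}
\begin{tabular}{l|cccc}
$K$&trivial&order two&rotations only&dihedral\\\hline
$\rho=1$&3&2&1&1\\
$\rho=\sg$&3&1&1&0\\
$\rho=\rho_j$&6&3&2 if standard, else 0&1 if standard, else 0
\end{tabular}
\end{center}
A \emph{cover} is an invariant family $\X$ of such sets. It \emph{covers} an edge if a pair of that edge lies in a member of $\X$. Put $\varepsilon_\rho(\X)=1$ if $\dim\rho=2$ and some exceptional circuit, not necessarily in $\tilde G$, is covered by $\X$ but by no single orbit of $\X$. Otherwise put $\varepsilon_\rho(\X)=0$. The count for $\rho$ is
\begin{equation}\tag{$C_\rho$}
\sum_{X\in\X/\Gamma}b_\rho(X)-\varepsilon_\rho(\X)\ \ge\ b_\rho(\tilde V)\qquad\text{for every cover $\X$ of $\tilde E$.}
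\end{equation}

\section{Orbit matrices}\label{orb}

Give each free edge a direction $t_e\in\tau$, equivariantly. The \emph{rows} of $e$ are the $\dim\rho$ equations $t_e\wedge m_e=0$. A fixed edge $f=\{y,sy\}$, with mirror normal $\nu_f$, imposes the condition $\nu_f\wedge m_y\in\rho^s$. For $\rho\neq1$ this is a single row $\xi_f$. Let $\F_\rho(S)$ be the space of \emph{solutions} on the vertices of $S$. Directions are algebraically independent unless stated otherwise.

For a full circuit the rows form a square matrix. Its determinant $P_\rho(t)$ is homogeneous of degree $\dim\rho$ in each $t_e$. We call the circuit \emph{singular} if $P_\rho\equiv0$, and \emph{collapsed} if all its solutions collapse all its edges.

The matrix $J=\mathrm{diag}(1,-1)$ commutes with rotations and anticommutes with reflections. So, in the absence of fixed edges, $J$ maps $1$-solutions for $t$ to $\sg$-solutions for $Jt$, and $J\otimes J$ maps $\rho_j$-solutions for $t$ to $\rho_j$-solutions for $Jt$. We call this \emph{the symmetry}. We also use the following elementary fact.
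\begin{itemize}
\item[$(*)$] A linear space of maps of rank at most one has a common image line or a common kernel of codimension one.
\end{itemize}

\begin{lemma}\label{dir}
Let $L$ be a vector space with linear maps $q\mapsto q_e\in\tau$ for $e\in F$. For $F'\subseteq F$, let $\varrho(F')$ be the codimension of the common kernel of the maps with $e\in F'$.
\begin{enumerate}
\item[(i)] The rows $t_e\wedge q_e$ are independent if and only if $|F'|\le\varrho(F')$ for all $F'\subseteq F$.
\item[(ii)] For generic $q$, the directions of the $q_e$ are algebraically independent if and only if $|F'|<\varrho(F')$ for all non-empty $F'\subseteq F$.
\item[(iii)] If $F$ is minimal with $|F|\geq\varrho(F)>0$, then $|F|=\varrho(F)$ and the determinant of the rows is irreducible. If $|F|>1$, the directions of a generic $q$ form a generic zero of it.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the linear form of Rado's theorem \cite{Lo}. The rows with $t_e=q_e$ are the differentials of the directions, and they annihilate $q$. This gives necessity in (ii). Conversely, under the strict count any edge can be doubled in (i). Hence a generic solution has all $q_e\ne0$, and the differentials are independent there. In (iii) the directions satisfy one irreducible relation, which involves every variable. It divides the non-zero multilinear determinant, so the two are equal.
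\end{proof}

Apply this to $1$-maps. The sparse graphs are then the independent sets of a matroid, represented by the rows with $t_e=p_e$. Generic directions on a sparse graph are those of a generic $p$, so its solutions are its motions. The $1$-motions of an $\ell$-tight graph are trivial on each component of the lift. For a full circuit, $P_1$ is irreducible and $p$ gives a generic zero of it.

Without symmetry, the lemma shows that the solutions on a Laman graph are $q\otimes\theta+c$, where $q$ is a generic configuration. The direction of $q_{xy}$ depends on exactly the directions in the minimal Laman subgraph containing $x$ and $y$.

\begin{theorem}[\cite{JKT}]\label{jkt}
For $\rho=\sg$, the rows at $p$ of a set of free and fixed edges are independent if and only if every connected subset $F$ satisfies the following: $|F|\le2|V(F)|-3$ if its group is trivial, $|F|\le2|V(F)|-1$ if its group is cyclic, and $|F|\le2|V(F)|$ in all cases.
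\end{theorem}

We record three consequences.
\begin{enumerate}
\item[(J1)] On a circuit that is not full, every motion is trivial on components, and generic directions force every edge to collapse. Indeed, $\rho$ restricts to a sum of copies of $1$ and $\sg$.
\item[(J2)] A dihedral circuit has no non-zero $\sg$-motion. Hence $P_1$ and $P_\sg$ are distinct irreducible polynomials.
\item[(J3)] On a component of a $2$-tight graph with reflection $s$, or on a pair $\{y,sy\}$, the $\rho_j$-solutions are $p\otimes\theta^++q\otimes\theta^-+c$. Here $s\theta^\pm=\pm\theta^\pm$, $sc=c$, and $q$ is a non-trivial $\sg$-motion. Moreover $p_{xy}\parallel q_{xy}$ only if $x,y$ lie in a component of a $3$-tight subgraph.
\end{enumerate}

Let $v$ be a vertex of a sparse graph $S$ with three non-loop edges, to $u_1,u_2,u_3$. Then $S-v+u_iu_k$ is sparse for at least one free pair $u_iu_k$. Otherwise the self-stress of the complete graph on these four points would make the rows of $S$ dependent.

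\begin{lemma}\label{ind}
Let $S$ be sparse, $y$ a vertex, and $\nu\neq0$ a real vector. The rows of $S$ together with the rows $\nu\wedge m_y$ are independent. In particular, if $T$ is $1$-tight then $\dim\F_\rho(T)=\dim\rho$, a non-zero solution is non-zero at every vertex, and for $\rho\ne1$ no $\xi_f$ vanishes on $\F_\rho(T)$.
\end{lemma}
\begin{proof}
Count the extra constraint as a half-edge at $y$. Some vertex $v$ has degree at most three, and we use induction on the number of vertices.

Suppose $v$ has at most two incident items. Their rows are then independent on the columns of $v$; for a loop, give it the direction of the other item to see this. So we may delete $v$. If $v$ has the half-edge and two edges, give one edge the direction $\nu$. This moves the half-edge to a neighbour and lets us delete $v$. If $v$ has three edges, choose a sparse $S-v+u_iu_k$ and put $t_i=t_k$. This reduces the rows to those of the smaller graph.
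\end{proof}

\begin{lemma}\label{col}
Let $\rho=\rho_j$, let $T$ be $1$-tight, and let $M$ be $\F_\rho(T)$ or $\F_\rho(T+f)$ for a fixed edge $f$. Call an edge collapsed if all of $M$ collapses it.
\begin{enumerate}
\item[(i)] Every collapsed free edge is spanned by collapsed edges of $T$.
\item[(ii)] Every component $Y$ of the collapsed edges of $T$ is $2$-tight, or is $1$-tight with rotations in $K_+$ or $K_-$. If $M=\F_\rho(T)$, then $Y$ is a core.
\item[(iii)] Contract each $Y$ to a vertex, keeping a loop with a rotation from its group if there is one. The result $T^*$ is $1$-tight, and $M$ descends to it.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $M$ also solves a $1$-tight system that does not involve $t_e$, together with $f$ if $f$ is present. Then $M$ is independent of $t_e$ by Lemma~\ref{ind}, so $e$ is collapsed. Applying this to $T+h-e$, for $e$ in the fundamental circuit of $h$, gives (i).

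By (i), $Y$ spans every free pair within a component of its lift, so it is $\ell$-tight for some $\ell$. Suppose $\ell=3$. Then $T/Y$ has $\delta=0$. Each of its circuits has a non-collapsed edge at the new vertex, and so is full by (J1). There is only one circuit, since otherwise $T$ would have a subgraph with $\delta\le0$. Deleting a non-collapsed edge of it leaves a $1$-tight graph, which contradicts the first paragraph. The rest of (ii) holds because the group of $Y$ fixes a non-zero value of $m$, and by the last assertion of Lemma~\ref{ind}.

In (iii), a subgraph of $T^*$ with $\delta\le0$ would give one in $T$, and a circuit that is not full would be collapsed.
\end{proof}

\section{Necessity of the counts}\label{nec}

\begin{lemma}\label{exc}
Exceptional circuits are singular.
\end{lemma}
\begin{proof}
The rows of a core say exactly that $m$ is constant on each bead, with value in its plane. The rows of a link imply the rows of its pair, for some direction. The links are edge-disjoint, so it suffices to show that the square system of a necklace or chain always has a non-zero solution.

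In a necklace, an edge with direction $t$ identifies $A$ with $B$ by
\[
\mathrm{diag}(a,a')\mapsto-\begin{pmatrix}0&a'/\kappa\\ \kappa a&0\end{pmatrix},\qquad\kappa=t^{(2)}/t^{(1)}.
\]
An even number of such maps and their inverses compose to a rotation of the plane of $x_0$. Composing with $s$ gives a reflection, which has a fixed vector.

In a chain, omit the last pair. We show by induction that every solution has $R_im_{x_i}=m_{x_i}$. This holds at both ends. For $i+1<k$, the point $m_{x_{i+1}}$ differs by null vectors from both $m_{x_i}$ and $g_i^{-1}m_{x_i}=R_{i+1}m_{x_i}$. So it lies on their bisector, or equals them if they coincide. It follows that
\begin{equation}\label{swap}
g_im_{x_{i+1}}-m_{x_i}=R_i(m_{x_{i+1}}-m_{x_i})\qquad(0\le i<k).
\end{equation}
For $i=k-1$ the right side lies in a fixed plane $\tau\otimes r$. Hence the omitted pair imposes only one condition.
\end{proof}

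\begin{proposition}\label{necess}
If every $\rho$-motion of $(\tilde G,p)$ is trivial, then $(C_\rho)$ holds.
\end{proposition}
\begin{proof}
Let $\mathcal S_\rho(X)$ be the space of functionals on $K_X$-equivariant maps $X\to\tau\otimes\rho$ that vanish on the trivial maps. It has dimension $b_\rho(X)$ and is spanned by the rows of the pairs in $X$. The image of $\bigoplus_{\X/\Gamma}\mathcal S_\rho(X)$ contains the row space of $\tilde G$, which has dimension $b_\rho(\tilde V)$.

Suppose $\varepsilon_\rho(\X)=1$, and distribute the edges of the exceptional circuit among the orbits that cover them. Each orbit receives a sparse set, whose rows are independent. By Lemma~\ref{exc} we obtain a non-zero element of the kernel of this map.
\end{proof}

\section{Reductions of non-singular circuits}\label{reg}

\begin{lemma}\label{star}
Let $\rho=\rho_j$, and let $C$ be a full non-singular circuit with a non-zero $\rho$-motion. Then one of the following holds.
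\begin{enumerate}
\item[(a)] Every $\rho$-motion is trivial on the components of the lift of $C$.
\item[(b)] For some vertex $v$, every $\rho$-motion is trivial on the set consisting of $v$ and its neighbours.
\item[(c)] $C$ is $4$-regular, and for some $v$ there is a $3$-tight $Y\subseteq C-v$ whose lift has two components each containing two neighbours of $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be the group of $C$. If $K$ consists of rotations, then $\rho|_K=\chi\oplus\bar\chi$, and we treat each summand $\mu=\chi$ that has a non-zero motion separately. If $K$ is dihedral, put $\mu=\rho$. As $P_1$ divides $P_\mu$, the symmetry and (J2) give
\begin{equation}\label{id}
P_\chi=cP_1\quad\text{or}\quad P_\rho=cP_1P_\sg,\qquad c\ne0 .
\end{equation}
In particular the $\mu$-motion is unique up to scale. Note that (a) holds if $\mu$ is trivial on the rotations of $K$.

\step{Step 1: a vertex of degree three.} Such a vertex $v$ has no loop, and $T=C-v$ is $1$-tight. Write $m_i$ for the values at its neighbours. Eliminating $m_v$ leaves the equation $\varphi(m)=\sum f_i\wedge m_i=0$, where $(f_1,f_2,f_3)$ is, up to scale, a generic triple with sum zero. By \eqref{id}, the determinant of $\varphi$ on $\F_\mu(T)$ is a multiple of $\varphi(p)$, or of $\varphi(p)\varphi(q)$ with $q\in\F_\sg(T)$. We claim that some non-zero $m\in\F_\mu(T)$ and some $\theta$ satisfy $\varphi(m)=\varphi(p)\theta$ for all $\varphi$.

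This is clear for $\mu=\chi$. For $\mu=\rho$, apply $(*)$ on the hyperplane $\varphi(p)=0$. A common kernel gives the claim. A common image makes the matrices triangular, and so gives a common kernel on $\varphi(q)=0$; the symmetry then gives the claim. The claim implies (b).

From now on $C$ is $4$-regular.

\step{Step 2: loops.} For a loop $\alpha$ put $u(\alpha)=(1-\alpha\chi(\alpha))/(\chi(\alpha)-\alpha)$. If $C$ is one vertex with loops $\alpha,\beta$, then \eqref{id} reads $u(\alpha)=u(\beta)$. The Galois automorphism that squares $n$th roots of unity gives $u(\alpha^2)=u(\beta^2)$. With $w(z)=(1-z)/(1+z)$, these two equations say that $w(\chi(\alpha))/w(\alpha)$ and $w(\chi(\alpha))w(\alpha)$ do not change when $\alpha$ is replaced by $\beta$. As $\beta\ne\alpha^{\pm1}$, we get $\chi(\alpha)=\chi(\beta)=1$, and (a) holds.

Now let $v$ have a loop $\alpha$ with direction $t_0$, and two other edges. Put $t_1=t_2=t$. Each determinant factors into that of the $1$-tight graph $C-v$ with the two neighbours joined, and a factor for the block at $v$. For $\mu=1$ the first factor is non-zero. For a character $\chi$ of $\langle\alpha\rangle$ the second factor is
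\[
(1-\alpha\chi(\alpha))\,t_0^{(2)}t^{(1)}-(1-\alpha^{-1}\chi(\alpha))\,t_0^{(1)}t^{(2)}.
\]
Comparing the dependence on $t_0$ in \eqref{id} gives $\mu(\alpha)=1$. The loop therefore acts as an edge to a point $o$ with $p_o=0$ and $m_o=0$. Step 1 gives $m=p\otimes\theta$ on $v$ and its neighbours, which is (b).

From now on $C$ has no loops. For a vertex $v$ with neighbours $u_1,\dots,u_4$, let $F_\mu=\F_\mu(C-v)$ and $W=\mathbb C^4/\langle(1,1,1,1)\rangle$. Put $o_t(m)=(t\wedge m_i)_i\in W\otimes\mu$.

Suppose $t_k=t_l=t$, and let $h,i$ be the other two indices. Let $q\in F_1$ be non-zero with $t\wedge q_{kl}=0$. On this locus the equations at $v$ reduce to $t\wedge m_{kl}=0$ and $\varphi(m)=0$, where $\varphi$ ranges over the linear family given by $f_h+f_i+f_k=0$ with $f_k\parallel t$. If $P_1$ does not vanish on this locus, the argument of Step 1 gives $m\in F_\mu$ and $\theta\ne0$ with
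\begin{equation}\label{line}
o_t(m)=o_t(q)\otimes\theta,\qquad m_{hi}=q_{hi}\otimes\theta .
\end{equation}

\step{Step 3: a spread vertex.} Call $v$ \emph{spread} if no non-zero $q\in F_1$ makes $q_1,\dots,q_4$ collinear. We show that (b) holds at a spread vertex.

The $3\times2$ pencil $o_t|F_1$ is injective for all $t\neq0$, so it is a single Kronecker block. That is, it is multiplication of binary linear forms by $t$. This has two consequences. The annihilators $\zeta(t)$ of the planes $o_t(F_1)$ span $W^*$. Also, any quadruple $q$ with $o_t(q)\in o_t(F_1)$ for all $t$ comes from $F_1$, up to translation.

Write $t_i=t+x_it'$. The leading term of $P_1$ at $x=0$ is a non-zero multiple of $\sum\zeta_i(t)x_i$, and similarly for any character. So for $\mu=\chi$, \eqref{id} gives $o_t(F_\chi)=o_t(F_1)$. Hence some element of $F_\chi$ agrees with $p$ on the neighbours up to translation, which gives (b).

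Let $K$ be dihedral, and define $\zeta'(t)$ from $F_\sg$ in the same way. By (J2) and the previous paragraph, $\zeta$ and $\zeta'$ are not proportional. The four vectors $(\zeta_i,\zeta_i')$ are non-zero and sum to zero, and no two of them sum to zero. So one of them, say the first, is parallel to none of the others.

Put $t_1=(1,x)$ in a generic basis, and write $P_1=D_1x-N_1$ and $P_\sg=D_2x-N_2$. Then $P_\rho=cD_1D_2\det(x-Z)$ for a $2\times2$ matrix $Z$, and $D_1D_2Z$ is polynomial by Cramer's rule. The eigenline $r$ of $Z$ for $N_1/D_1$ is the line containing $\theta$, where $m_{vu_1}=t_1\otimes\theta$. Let $r'$ be the other eigenline, and let $R,R'$ be polynomial vectors without common factors spanning $r,r'$.

The polynomial matrix $D_1D_2Z-D_1N_2I$ has image $r$ and kernel $r'$. Its trace $N_1D_2-N_2D_1$ is therefore divisible by $R\wedge R'$. This trace vanishes only to first order along $t_2=t_3=t_4$. The symmetry exchanges $R$ and $R'$, so neither vanishes identically there. Thus $r$ is regular at a generic point of this diagonal.

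By the choice of the first index, the eigenvalues are generically distinct on each locus $t_k=t_l=t$ with $k,l\ge2$. By \eqref{line}, $r$ depends only on $t$ there. So all three partial derivatives of $r$ vanish on the diagonal. Hence $r$ is one constant line $\langle\theta\rangle$ on the three loci.

The three vectors $o_t(q)$ in \eqref{line} span $o_t(F_1)$, because $\zeta_1\ne0$. So $o_t(F_\rho)$ contains $o_t(F_1)\otimes\theta$. By the symmetry it also contains $o_t(F_\sg)\otimes\theta'$, with $\theta'\nparallel\theta$. By dimension it is the sum of these two spaces. Hence $F_\rho$ restricts, modulo translations, onto $F_1\otimes\theta\oplus F_\sg\otimes\theta'$. This space contains $p\otimes\theta$, and (b) follows.

\step{Step 4: vertices that are not spread.} Let $q\in F_1$ be non-zero with $q_1,\dots,q_4$ collinear. Let $Y$ be the set of edges collapsed by $q$, and $L$ the space of $1$-maps collapsing $Y$. The other directions are algebraically independent. So the multiples of $q$ sweep out a subvariety of $L$ of codimension at most $1-(\varrho(Y)-|Y|)$. Thus either $Y$ is $\ell$-tight and $q$ is generic in $L$, or $Y$ is empty and $q$ ranges over a set of codimension at most one.

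In the first case, no three distinct points of $q$ are collinear, so $q_1,\dots,q_4$ take at most two values. Three equal values would make $Y$ and three edges at $v$ a non-sparse proper subgraph of $C$. So two components of the lift of $Y$ contain two neighbours each, and $\ell\ne1$. For $\ell=3$ this is (c). For $\ell=2$ we have $Y=C-v$.

In the second case, no orbit contains exactly one neighbour. Otherwise the other three neighbours would have to coincide, which has codimension at least two. If the neighbours lie in two orbits, then two lines must coincide on a hypersurface of configurations. This needs a one-parameter family of lines, each arising from a curve of positions in both orbits. Hence $u_2=su_1$ and $u_4=su_3$ for one reflection $s$. If the neighbours lie in one orbit, then either the points $q_i$ are on a circle and coincide in pairs, or they are isotropic and the $u_i$ differ by rotations.

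It is impossible that every vertex has neighbours $u_1,su_1,u_3,su_3$ in two orbits, as $s$ would be constant along edges and $K$ would have order two. So two configurations remain.

\emph{The neighbours are $\alpha_iu$ for rotations $\alpha_i$.} Let $\lambda\in\mathbb R^4$ be their affine dependency; its entries are non-zero. As in Step 3, $o_t(F_\chi)=o_t(F_1)$, so $(\lambda_i\chi(\alpha_i))_i$ annihilates $(\alpha_i^{\pm1})_i$. This annihilator is spanned by two real vectors, one of which is $\lambda$. So the points $\chi(\alpha_i)$ lie on a real line as well as on the unit circle. If they took two values, then one or two of the $\alpha_i$ would be linearly dependent over $\mathbb R$, which is impossible as $n$ is odd. So (a) holds.

\emph{$C-v$ is $2$-tight or a single vertex; $u_1,u_2$ lie in an $s$-invariant component or pair, and $u_3,u_4$ lie in its image under a rotation $g\ne1$.} Label so that $u_3\ne gsu_1$. Then $t=p_{13}$ is generic over the directions of $C-v$. Apply \eqref{line} with $t_1=t_3=t$, and write $m$ as in (J3). This gives
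\[
\theta=\theta^++\kappa\theta^-=\rho(g)(\theta^++\kappa'\theta^-),\qquad \kappa=\frac{t\wedge q_{12}}{t\wedge p_{12}},\quad\kappa'=\frac{t\wedge q_{34}}{t\wedge p_{34}} .
\]
The determinant of this system for $(\theta^+,\theta^-)$ is a multiple of $(2-\operatorname{tr}\rho(g))(\kappa+\kappa')$. If $\rho(g)=1$ we have (a). Otherwise $\kappa=-\kappa'$. Now $p_{12}\nparallel p_{34}$, as one sees by moving the $s$-invariant component onto a line normal to its mirror. So $\kappa$ and $\kappa'$ are constant in $t$. Then $m-p\otimes\theta$ collapses $u_1u_2$, $u_3u_4$ and, by \eqref{line}, $u_2u_4$. This gives (b).
\end{proof}

\begin{lemma}\label{uniq}
The $\rho_j$-motions of a singular circuit are the specialisations of its generic solutions. If the circuit is not collapsed, then it is dihedral and its solution is unique up to scale.
\end{lemma}
\begin{proof}
The solutions lie in the two-dimensional space $\F_\rho(C-e)$, for every $e$. If they fill it, the circuit is collapsed and the claim is clear. This happens whenever the group consists of rotations, since $\chi$ and $\bar\chi$ contribute equally.

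Otherwise the circuit is dihedral and has corank one. If the corank were two at $p$, then by the symmetry all submaximal minors would be divisible by $P_1P_\sg$. Each of them has degree at most one in some $t_e$, so all would vanish, a contradiction.
\end{proof}

Given a $\rho$-map $m$, a \emph{body} is a maximal set of at least two vertices on which $m$ is trivial. Two bodies share at most one vertex. The bodies form a cover of the edges on which $m$ is a motion.

\begin{proposition}\label{bodies}
Let $\X$ be an invariant family of bodies, and let $H$ be the set of free edges it covers. Suppose that $\dim\rho=1$, or that every singular circuit in $H$ is collapsed. Then $\sum_{\X/\Gamma}b_1(X)$ equals the rank of $H$ in the sparsity matroid.
\end{proposition}
\begin{proof}
We must show that $\bigoplus_{\X/\Gamma}\mathcal S_1(X)$ maps injectively to the row space of $H$. Each circuit in $H$ gives an element of the kernel, its \emph{class}, and the classes span the kernel. Suppose some class is non-zero. Choose such a circuit $C$ with the fewest vertices and, if possible, not $4$-regular.

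The class is zero if $m$ is trivial on the components of $C$. So $\dim\rho=2$ and $C$ is full and non-singular, by (J1), (J2) and Lemma~\ref{uniq}. Hence (b) or (c) of Lemma~\ref{star} holds.

In case (b), all edges at $v$ lie in one body $X$. Their contribution to the class is an element of $\mathcal S_1(X)$ that does not involve the orbit of $v$. It is therefore a combination of rows of pairs on $V(C)-v$. So the class is a sum of classes of smaller circuits, a contradiction.

In case (c), let the two components be $\tilde Y$ and $g\tilde Y$. Then $\tilde Y\cup\{v,g^{-1}v\}$ is a Laman graph and lies in a body. Its self-stress with the pair $h=\{v,g^{-1}v\}$ shows that $h$ is a loop, since $Y+v$ is sparse. It also lets us rewrite the class on $C+h-e$, where $e$ is an edge at $v$. This graph contains a circuit with non-zero class that is smaller or not $4$-regular, a contradiction.
\end{proof}

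\section{Reductions of singular systems}\label{sing}

In this section $\rho=\rho_j$ and $\F=\F_\rho$. Let $f\neq f'$ be fixed edges at vertices $y,y'$. A connected sparse graph $S$ containing $y$ and $y'$ \emph{binds} them if either the group of $S+f+f'$ has order two and $\delta(S)=2$, or this group is standard and $\delta(S)=1$.

In that case every solution of $S+f$ is trivial on the components of $S+f+f'$. If the rotations lie in $K_0$, this follows from Theorem~\ref{jkt}, because $\rho$ restricts to $1\oplus\sg$. Otherwise the unique solution is constant on components. We prove the following two results.

\begin{proposition}\label{A}
Every singular circuit is collapsed or exceptional. If it is not collapsed, the cores can be chosen to be the components of its collapsed edges.
\end{proposition}

\begin{proposition}\label{B}
If $S$ is sparse and the rows of $S+f+f'$ are dependent, then a subgraph of $S$ binds $f$ and $f'$.
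\end{proposition}

\subsection{Stresses}

A \emph{system} $I$ is either a singular circuit, or a $1$-tight graph with two fixed edges that is minimally dependent. We also require some free edge not to be collapsed. By Lemmas~\ref{ind} and~\ref{uniq}, the solution $m$ and the row dependency are unique up to scale. We take both to be polynomial in $t$, without common factors.

The dependency assigns a non-zero \emph{force} $t_e\otimes\sigma_e$ to each free edge. It assigns a non-zero force $\nu_f\otimes\sigma_f$, with $\sigma_f\in\rho^s$, to each fixed edge. The forces at each vertex sum to zero.

Let $e$ be free and not collapsed. By $(*)$, the map $m\mapsto m_e$ takes $\F(I-e)$ isomorphically onto a plane $\tau\otimes r_e$. So $m_e=t_e\otimes\theta_e$ and $\sigma_e=\omega_e\theta_e$, where $\theta_e$ spans $r_e$ and $\omega_e$ is a rational function. Both $\theta_e$ and $\sigma_e$ are independent of $t_e$, and linear in the direction of every other non-collapsed edge. If $I$ is a circuit then $r_e$ is not constant, because it is real for real $t$ and $r_e(Jt)=Jr_e(t)$.

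Apply the dependency for $t$ to the solution for $t'$, where $t'$ differs from $t$ only at two non-collapsed edges $e$ and $h$. We get
\[
(t_e\wedge t_e')\bigl(\sigma_e(t_h)\wedge\theta_e(t_h')\bigr)+(t_h\wedge t_h')\bigl(\sigma_h(t_e)\wedge\theta_h(t_e')\bigr)=0 .
\]
So $r_e$ depends on $t_h$ if and only if $r_h$ depends on $t_e$. In that case we call $e$ and $h$ \emph{partners}. Then $\omega_e$ is independent of $t_h$, and
\begin{equation}\label{skew}
\omega_e/\omega_h=-\det(t_h\mapsto\sigma_e)\big/\det(t_e\mapsto\sigma_h).
\end{equation}

A system is \emph{reduced} if its only collapsed free edges are loops. The vertex of such a loop is \emph{marked}, and the loop confines its value to $A$ or $B$. By Lemma~\ref{col}, applied to $C-e$ for a non-collapsed $e$, a singular circuit that is not collapsed contracts to a reduced one.

\subsection{Systems of degree four}

In degrees, a loop counts two and a fixed edge counts one.

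\begin{lemma}\label{four}
Let $I$ be a reduced $4$-regular system. If $I$ is a circuit, then it is a necklace or chain whose beads are its marked vertices. Otherwise its graph binds its two fixed edges.
\end{lemma}
\begin{proof}
Call an unmarked vertex \emph{flat} if all $\sigma_e$ at it span the same line $r$. Suppose all vertices are flat. Then $r$ is fixed by the group of $I$, which contains a reflection. For a circuit this makes $r$ constant, which is impossible. In the other case the rotations lie in $K_0$, as required. So assume some vertex is not flat.

We repeatedly use the following observation. Suppose a vertex is attached by just two edges to points with $m_{zz'}\ne0$. As its two directions tend to $t$, its value tends to infinity in the null direction
\begin{equation}\label{inf}
t\otimes(t\wedge m_{zz'}).
\end{equation}

\step{Unmarked loops.} Let $v$ have an unmarked loop $\alpha$. Deleting the loop leaves a system whose solutions all satisfy $\det((1-\alpha)m_v)=0$. This equation holds for some non-zero real null vector in place of $m_v$. To see this, use \eqref{inf} if $v$ has two further edges. Use $t_1\otimes\sigma_f$ if it has an edge and a fixed edge, and $\nu_f\otimes\sigma_{f'}$ if it has two fixed edges. Hence $|1-\alpha^{1+j}|=|1-\alpha^{1-j}|$, so $\alpha\in K_0$. The loop then exerts a single null force on $v$. Three null forces with distinct first factors sum to zero, so $v$ is flat.

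\step{Moving one vertex.} As $t$ varies, the solutions sweep out an irreducible variety $\mathcal Z$, whose dimension is one more than the number of non-collapsed edges. At a flat vertex, $m_v$ can move freely in the directions $\tau\otimes r$ inside $\mathcal Z$, with all other vertices fixed.

If $v$ is not flat and has $k$ non-loop free edges, then $\dim\F(I-v)=k$. So the generic solutions of $I-v$ form a variety of dimension at most $\dim\mathcal Z-1$. Hence $m_v$ can again move with the other vertices fixed. Its velocity $\dot m_v$ is orthogonal to all forces at $v$. It is not null: a null vector orthogonal to four null forces with distinct first factors would make $v$ flat, and at a marked vertex $\dot m_v$ is a real vector of $A$ or $B$. So $\dot m_v$ is unique up to scale, and the generic solutions of $I-v$ are restrictions of points of $\mathcal Z$.

A marked vertex cannot carry a fixed edge, since $m_v$ would then move along a non-null line while staying at null distance from a neighbour. So each non-flat vertex $v$ has one of three types:
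\begin{itemize}
\item \emph{type 4}: four non-loop free edges;
\item \emph{type 3}: three non-loop free edges and a fixed edge;
\item \emph{type 2}: two non-loop free edges, and a marked loop or two fixed edges confining $m_v$ to a plane $U$.
\end{itemize}
As before, $m_i$ denotes the value at the $i$th neighbour.

\step{Type 2.} Here $t_1\otimes\sigma_1+t_2\otimes\sigma_2\in U^\perp$. Suppose the two edges are not partners. As $t_1,t_2$ vary, these sums span three dimensions unless $\sigma_1\parallel\sigma_2$. In the latter case $U^\perp$ contains a real null vector, so $v$ has two fixed edges and is flat. Hence the edges are partners, and $\omega_1,\omega_2$ are independent of $t_1,t_2$. Moving $v$ gives $\omega_1+\omega_2=0$. Thus
\begin{equation}\label{t2}
m_1-m_2\in U^\perp .
\end{equation}

\step{Types 3 and 4.} For type 3 put $t_4=\nu_f$. The linear relations among $t_1,\dots,t_4$ are generated by Cramer's relations \cite[Appendix A2.6]{Ei}. So there are linear maps $L_i:\tau\to\rho$, independent of $t_1,\dots,t_4$, with
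\[
\sigma_1=(t_3\wedge t_4)L_2t_2+(t_4\wedge t_2)L_3t_3+(t_2\wedge t_3)L_4t_4,
\]
and similarly for the other $\sigma_i$ with alternating signs. Only the differences of the $L_i$ matter. Edges $1$ and $2$ fail to be partners exactly when
\[
(L_i-L_3)t_3\wedge(L_i-L_4)t_4\equiv0\qquad(i=1,2).
\]
For type 3, the differences of $L_1,L_2,L_3$ have image in $\rho^s$. So this condition would make $v$ flat or give $\sigma_f=0$.

For type 4, the condition makes $v$ flat if $L_3-L_4$ has rank one. It also does so if $L_3=L_4$: then $r_1$ is constant, so edges $1$ and $3$ are not partners either, and $L_1-L_3$ and $L_2-L_3$ have the same image line. If $L_3-L_4$ is invertible, then after relabelling $L_1=L_3$ and $L_2=L_4$, since three equal maps would make a force vanish.

In this last case call $v$ \emph{twisted}. Its only partner pairs at $v$ are $\{1,3\}$ and $\{2,4\}$. With $L=L_3-L_4$, formula \eqref{skew} shows that $m_v-m_1$ and $m_v-m_3$ are the same multiple of $t_1\otimes Lt_3$ and $t_3\otimes Lt_1$. The same holds for edges $2$ and $4$. So a single affine orthogonal reflection fixes $m_v$, swaps $m_1$ with $m_3$, and swaps $m_2$ with $m_4$. Its normal does not depend on $t_1,\dots,t_4$.

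If $v$ is not twisted, all free edges at $v$ are mutual partners. So the $\omega_i$ do not depend on the directions at $v$, and moving $v$ gives $\sum\omega_i=0$. We claim that their ratios are constant. Let $h$ be another edge. If $h$ is a partner of all but at most one free edge at $v$, then no $\omega_i$ depends on $t_h$. Otherwise two lines, say $r_1$ and $r_2$, are independent of $t_h$. These lines determine $\sigma_1$ and $\sigma_2$ up to scale, and hence all differences of the $L_i$ up to a common scale. The claim then follows from \eqref{skew}. So there are non-zero real constants $\omega_i$ with sum zero such that, on $\mathcal Z$,
\begin{equation}\label{aff}
\textstyle\sum\omega_im_i=0\quad\text{(type 4)},\qquad\sum\omega_im_i\in\langle\nu_f\otimes\sigma_f\rangle\quad\text{(type 3)}.
\end{equation}

\step{The shape of $I$.} Suppose $v$ is not flat and is joined to $u$ by exactly one edge of the quotient. Move $u$. This is impossible for type 4, because any three of the $m_i$ determine the fourth. It is impossible for type 3, by \eqref{aff}. For type 2, \eqref{t2} shows that $u$ is not flat.

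Nor can $v$ be joined to a flat vertex by parallel edges. Such edges would have the same partners, whereas no two free edges at $v$ do. Hence no vertex is flat, and $I$ is one of the following.

\emph{A cycle of vertices of type 2.} Suppose all are marked. Adjacent ones have different planes, since the edge between them is not collapsed. As $I$ is dihedral, it is a necklace.

Otherwise one vertex $v$ carries $f$ and $f'$, and $U^\perp$ is spanned by their forces. We claim that $U^\perp$ contains no axial vector. The forces are multiples of $w_A+w_B$ and $\gamma(w_A+w_B)$, where $w_A\in A$ and $w_B\in B$ are axial and $\gamma\neq1$ is a rotation. A combination lying in $B$ needs $\gamma w_A=w_A$, and is then a multiple of $(1-\gamma)w_B$. This vector is parallel to a mirror in $B$, so it is not axial, as $n$ is odd. The same argument applies to $A$.

If the two neighbours of $v$ are distinct marked vertices, moving one of them gives $U^\perp\in\{A,B\}$. If they are lifts of one marked vertex, with plane $A$ say, then $U^\perp\supseteq(1-g)A\ne0$ for some $g\in\Gamma$. In both cases $U^\perp$ contains an axial vector, a contradiction.

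\emph{Two vertices of type 3 joined by three edges with gains $g_i$.} By \eqref{aff}, $\sum\omega_ig_i$ maps $\ker\xi_{f'}$ into a real null line. So it is singular on both $A$ and $B$. Two of the gains, say $g_1$ and $g_2$, differ by a rotation. If $g_3$ differs from them by a reflection, singularity on $A$ means $|\omega_1+\omega_2\beta|=|\omega_3|=|\omega_1+\omega_2|$, where $\beta$ is the angle between $g_1$ and $g_2$ on $A$. Otherwise it is a real affine dependency among three points of a circle. In either case $g_1=g_2$ on $A$. The same holds on $B$, a contradiction.

\emph{Two vertices joined by four edges.} A twisted vertex would give $\operatorname{rank}(g_1-g_3)=1$ on $\tau\otimes\rho$, but this rank is even. Otherwise $\sum\omega_ig_i=0$. The rotations and the reflections in this sum vanish separately, and both kinds occur. So at most two distinct group elements would be linearly dependent, which is impossible.

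\emph{A cycle of double edges, or a path of double edges with ends of type 2.} Let $v$ have type 4, with neighbours $u,gu$ and $x,g'x$. Either one of $u,x$ has type 4, or one of them is marked; call it $u$.

Suppose $v$ is not twisted. If $u$ has type 4, it has only two edges in $I-v$. By \eqref{aff} and \eqref{inf}, $\omega_1+\omega_2g$ then kills infinitely many null lines. But its kernel is zero or a non-degenerate plane. If $u$ is marked, then $g=\pm1$ on the plane of $u$. This is impossible, since $n$ is odd and the edges are not collapsed. So $v$ is twisted.

Suppose next that the edges to $u$ and $x$ are partners. Then $m_u-m_x$ is parallel to $gm_u-g'm_x$ and spans only a line on $\F(I-v)$. If $u$ has type 4, \eqref{inf} gives $gt\parallel t$ for generic $t$. If both $u$ and $x$ have type 2, then $m_u-m_x$ spans at least a plane. Both are impossible. So the partner pairs are the double edges, and $(1-g)m_u$ spans a line on $\F(I-v)$. In a cycle, $m_u$ takes all values on $\F(I-v)$, while $1-g$ has even rank. Hence $I$ is a path $x_0,\dots,x_k$, with $x_0$ marked, $k\geq2$, and gains $1,g_i$.

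At an interior vertex $x_i$, the reflection $R_i$ is determined by either side of the path alone, so it is constant. It is linear, because the points it swaps have equal determinants. We have
\[
R_im_{x_{i+1}}=g_im_{x_{i+1}},\qquad R_im_{x_{i-1}}=g_{i-1}^{-1}m_{x_{i-1}} .
\]
If $x_{i+1}$ is interior, its values span the mirror of $R_{i+1}$. As $\det g_i=1$ on $\tau\otimes\rho$, this gives $g_i=R_iR_{i+1}$. Define $R_0=g_0R_1$ and $R_k=R_{k-1}g_{k-1}$. These have determinant $-1$ and fix the planes of $x_0$ and $x_k$ pointwise.

Say $x_0$ has plane $A$. Then $R_0$ is a reflection with normal in $B$. As $g_0$ is not the identity on $A$, the normal of $R_1$ lies in $A$, and $R_0=g_0$ on $B$. So $R_0$ is a half-reflection. Inductively, every $R_i$ lies in $\Gamma/K_+\times\Gamma/K_-$, has determinant $-1$ and fixes a plane pointwise. So every $R_i$ is a half-reflection. If $x_k$ carried two fixed edges, $U^\perp$ would contain an axial vector. Hence $x_k$ is marked and $I$ is a chain.
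\end{proof}

\subsection{Singular circuits}

\begin{lemma}\label{pair}
Let $C$ be a reduced singular circuit, $v$ a vertex of degree three, $T=C-v$ and $F=\F(T)$. Let $r$ be the common line of the edges at $v$. If a pair $h$ of neighbours of $v$ has $\{m_h:m\in F\}=t_0\otimes r$, then $h$ lies in a Laman subgraph of $\hat T$ whose edges are in distinct orbits.
\end{lemma}
\begin{proof}
If $h$ lies in a component of a $3$-tight subgraph, we are done. Otherwise, by (J3) and since $r$ is not constant, $h$ is free and its fundamental circuit $C'$ is full. Some $m^0\in F$ collapses $h$, so $C'$ is singular.

Suppose $m^0$ collapses all of $C'$. Then no edge of $C'-h$ is a partner of the edges at $v$. But $r$ is a function of the directions in $C'-h$, so it would be constant. Hence $C'$ is not collapsed, and $h$ lies in a core of $C'$. Let $Y$ be a minimal core containing $h$, of type $+$ say. As $C$ is reduced, the only proper $1$-tight subgraphs of $Y$ are marked vertices. Let there be $k$ of them, and let $E'$ be the set of edges of $Y$ other than their loops.

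Choose the gains $\alpha_e$ in $K_+$. The two columns of $m$ satisfy separate systems. In each system one coordinate is untwisted. The other is twisted by $\alpha_e^{\mp2}$ and vanishes at marked vertices. By the minimality of $Y$, Lemma~\ref{dir}(iii) applies to $E'$, so the two determinants $Q,Q'$ are irreducible. Both vanish at $t_h=t_0$, so they are proportional. Their degrees in the two coordinates of the directions are $(|V(Y)|-1,|V(Y)|-k)$, in opposite orders. So $k=1$; let $x$ be the marked vertex.

Thus $E'$ is the union of two spanning trees. It can therefore be oriented so that every vertex other than $x$ has out-degree two. In any such orientation, at least two arcs leave each non-empty vertex set avoiding $x$. By Edmonds' branching theorem \cite{Ed}, the orientation splits into two trees directed towards $x$. The ratio of the corresponding coefficients of $Q$ and $Q'$ is $\pm\prod\alpha_e^2$, taken over the edges that point against a reference orientation. As $n$ is odd, $\prod\alpha_e$ is the same for all these orientations. Reversing a directed cycle shows that its gain is trivial.

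A sink strong component of $Y-x$ forms a $1$-tight graph together with $x$. So $Y-x$ is strongly connected, and its group is trivial. Hence $E'-h$ lifts to a graph in $\hat T$ that contains $h$'s ends and has $2|V(Y)|-3$ edges. It is a Laman graph, since a denser subgraph would contradict sparsity or give a proper $1$-tight subgraph.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{A}]
Let $C$ be singular and not collapsed. Contracting the cores does not change $\hat C$, so we may assume $C$ is reduced. We use induction on the number of vertices. By Lemma~\ref{four}, we may assume some vertex $v$ has degree three.

The three forces at $v$ share a line $r$, which is independent of the directions at $v$. The solutions of $C$ span $F=\F(C-v)$. So $m_{ik}\in\tau\otimes r$ for all $m\in F$ and all pairs of neighbours. No non-zero $m\in F$ collapses all three pairs, and no pair is collapsed by all of $F$, since the edges at $v$ are not collapsed. Call a pair \emph{open} if $m_{ik}$ fills $\tau\otimes r$.

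A pair that is not open has a direction $t_{ik}$ and, by Lemma~\ref{pair}, lies in a Laman subgraph. Suppose no pair is open. If the three directions were distinct, then $m_{12}+m_{23}=m_{13}$ would give the pairs a common kernel in $F$. So the directions are equal. The minimal Laman subgraphs of two pairs then share an edge orbit, which again gives a common kernel. Hence some pair, say $u_1u_2$, is open.

For an open pair $u_iu_k$, the fundamental circuit $C_{ik}$ in $C-v+u_iu_k$ is singular and reduced, and its solutions span the restriction of $F$. By induction it is exceptional. Let $L_{ik}$ be the link containing $u_iu_k$, and let $P_{ik}$ be the rest of $C_{ik}$. Let $x,y$ be the ends of $L_{12}$.

In an exceptional circuit, the links are minimal and contain all edges outside the cores, by Lemma~\ref{exc}. They meet only in their ends, since $\delta=0$. The edges of a link share one line. By the formulas in the proof of Lemma~\ref{exc}, this line depends on exactly the directions in the other links for a necklace, and on those in the parallel link for a chain. In particular, different links have lines in different orbits.

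Let $\mathcal A$ be the set of vertices $z$ of $\widehat{C-v}$ with $m_z-m_{u_1}\in\tau\otimes r$ for all $m\in F$. It contains $L_{12}$ and the Laman subgraphs of the pairs that are not open, and no edge of $P_{12}$.

The values $m_x$, $m\in F$, fill a plane that does not depend on the directions on which $r$ depends. This plane is $A$ or $B$, or is determined by one half of a chain. So $gx\in\mathcal A$ implies $(1-g)m_x=0$ on $F$. By Lemmas~\ref{ind} and~\ref{col}, this gives $gx=x$ in $\hat C$. The same holds for $y$. It follows that $\mathcal A$ has trivial stabiliser. Hence the graph $Y$ induced on $\mathcal A$ has its edges in distinct orbits, and so does $Y+v$. The latter has a drawing with generic directions and no collapsed edge, so it is independent in the Laman matroid.

Suppose that $u_1u_3$ is also open. Then $r$ is a function of the directions in $C_{13}-u_1u_3$. So the $1$-tight graph $T_0=(C_{12}-u_1u_2)\cap(C_{13}-u_1u_3)$ contains $x$ and $y$. As $L_{12}$ is minimal, $\delta(T_0\cup L_{12})\le0$. Thus $P_{12}\subseteq T_0$, and hence $P_{12}\subseteq P_{13}$. By symmetry $P_{12}=P_{13}$.

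This graph determines its links, through their lines. It therefore determines the ends of the missing link: they are the beads or common vertices of links that lie on an odd number of links. So $L_{13}$ also has ends $x$ and $y$. The same applies to $u_2u_3$ if it is open.

In the Laman matroid, $Y+xy$ therefore spans all three pairs $u_iu_k$. So $Y+v+xy$ is dependent, and $x,y$ lie in a Laman subgraph of $Y+v$. This subgraph and the links of $P_{12}$ show that $C$ is exceptional.
\end{proof}

\subsection{Two fixed edges}

\begin{proof}[Proof of Proposition~\ref{B}]
We use induction on $|V(S)|$, and may assume that $S+f+f'$ is minimally dependent. Either it has a vertex $v$ of degree at most three, or it is $4$-regular and $S$ is $1$-tight. By Lemma~\ref{ind} and its proof, such a vertex $v$ has three non-loop free edges, or two of them and one fixed edge.

For $K\in\{1,K_0,K_+,K_-\}$, a \emph{$K$-field} is an equivariant map from the lifted vertices to the reflections of $\Gamma/K$. It must be constant along edges and take the value $s$ on a fixed edge $\{y,sy\}$. On a connected graph with a fixed edge it is unique, and it exists exactly when the rotations in the group lie in $K$. So a sparse connected graph binds if it has a $1$-field and $\delta\le2$, or any field and $\delta\le1$.

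\step{Case 1: $v$ has two free edges and carries $f$.} Giving the $i$th edge the direction $\nu_f$ moves $f$ to a fixed edge $f_i$ at $u_i$. So a subgraph $S_i\subseteq S-v$ binds $f_i$ and $f'$. (If $f_i=f'$, let $S_i$ be that single vertex.) We have $\delta(S_1\cap S_2)\ge\max_i\delta(S_i)$, while $\delta(S_1\cup S_2)\ge1$. It follows that $S_1\cap S_2$ is connected and $\delta(S_1\cup S_2)\le\min_i\delta(S_i)$. If both $S_i$ are $1$-tight, then so is their intersection, and their fields have the same $K$. The fields agree at $f'$, so $S_1\cup S_2+v$ binds $f$ and $f'$.

\step{Case 2: $v$ has three free edges.} If $S-v+u_iu_k$ is sparse, then putting $t_i=t_k$ shows that it is dependent together with $f$ and $f'$. So it has a binding subgraph. We may assume that this subgraph contains $u_iu_k$.

\emph{Two pairs are sparse}, say $u_1u_2$ and $u_1u_3$. Let $S_2,S_3$ be the binding subgraphs without the new edges, and put $N=S_2\cap S_3$. The union contains all three neighbours, so it has $\delta\ge2$. Assume no subgraph of $N$ binds.

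If $\delta(S_2)=\delta(S_3)=2$, then $\delta(N)\le2$. Either $N$ is connected with $\delta(N)=2$, or it has two $1$-tight components, each containing one of $y,y'$. In both cases a group of $N+f+f'$ contains a non-trivial rotation, so the two fields have the same $K$.

If $\delta(S_2)=3$, then the components of $N$ containing $y$ and $y'$ contribute at least $3$ to $\delta(N)\le4$. Any other component would contribute at least $2$, so there is none.

In all cases the fields agree on $N$, and $\delta(S_2\cup S_3)\le\min(\delta(S_2),\delta(S_3))$. So $S_2\cup S_3+v$ binds.

\emph{Only $e=u_1u_2$ is sparse.} Let $S'\ni e$ be its binding subgraph. For $i=1,2$, let $Y_i\subseteq S-v$ be the minimal $\ell$-tight graph spanning $u_iu_3$, or a single vertex if that pair is fixed. Then $\delta(Y_1\cup Y_2)\ge2$. Extend $S-v+e$ to a $1$-tight graph, and let $m$ be its non-zero motion satisfying $\xi_f=0$. Then $m$ is trivial on the component of $S'+f+f'$ containing $e$, which lies in a body $X$.

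Suppose one of the $Y_i$, say $Y_2$, is $1$-tight. Then $Y_1$ is $3$-tight and meets $Y_2$ only in $u_3$. So $U=Y_1\cup Y_2+e$ is $1$-tight, and $\delta(S'\cap U)\le\delta(S')$. No non-empty subgraph of $S'$ has smaller $\delta$ than $S'$. Hence $u_1$ has degree at least two in $S'\cap U$. Thus $S'$ contains an edge of $Y_1$ at $u_1$, and that component of $Y_1$ lies in $X$. Put $U'=S'\cup Y_1$.

Suppose neither $Y_i$ is $1$-tight. We claim that $m$ is trivial on both components through $u_3$. The maps $\varphi$ of Step 1 in Lemma~\ref{star} have rank at most one on $\F(S-v+f+f')$. By Lemma~\ref{ind}, the rows of $e$ do not vanish on this space. So $(*)$ shows that either $m$ collapses all three pairs, or all $m_{ik}$ lie in one plane $\tau\otimes r$.

By (J3), if $m$ is not trivial on $Y_1$, then $m_{13}=q_{13}\otimes\theta^-\ne0$, so $r$ is the $(-1)$-eigenline of a reflection. On $X$ we have $m=p\otimes\theta+c$, with $\theta$ fixed by a reflection. As $n$ is odd and $\theta\in r$, we get $\theta=0$. Hence $m_{13}=m_{23}$.

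The graphs $Y_1$ and $Y_2$ share no edge. Otherwise their union would have a group of order two and $\delta=2$, and adding $v$ would violate sparsity. The direction of $m_{13}=m_{23}$ is a function of the directions in $Y_1$, and also of those in $Y_2$. So it is constant, and both pairs are fixed. But then two distinct mirrors are parallel or perpendicular, which is impossible. This proves the claim. Both components therefore lie in $X$, and we put $U'=S'\cup Y_1\cup Y_2$.

In both cases the group $K$ of $U'-e+v+f+f'$ stabilises $X$. It is standard, because $m$ is non-zero on $X$. Every $1$-motion of $U'$ is trivial on each of the pieces above, with the same $\theta$. So $\delta(U'-e+v)=\delta(U')\le1+\dim\tau^K$, and $U'-e+v$ binds.

\step{Case 3: $S+f+f'$ is $4$-regular and $S$ is $1$-tight.} Let $m$ be the solution. If $m$ collapses any fixed edge $f''$, then its line is the kernel of $m\mapsto m_{f''}$ in $\F(S)$. This line is preserved by the symmetry. So $m$ and $(J\otimes J)m$ both satisfy $\xi_f=\xi_{f'}=0$, which means $m_f=m_{f'}=0$.

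If moreover $m_y$ and $m_{y'}$ lie in one $\Gamma$-orbit, then Lemma~\ref{col} shows that the collapsed component containing $y$ and $y'$ binds. This applies whenever $y$ and $y'$ lie in one collapsed component. Indeed, either the group of that component contains a reflection, or $m_y$ lies in $A$ or $B$, where $\xi_f=0$ forces $m_f=0$.

Otherwise $f$ and $f'$ remain distinct in the contraction $S^*$ of Lemma~\ref{col}. If $S^*=S$, apply Lemma~\ref{four}. If not, induction gives a binding $S'\subseteq S^*$, on which $m=p\otimes\theta+c$. If $\theta=0$, the previous paragraph applies. If $\theta\ne0$, no fixed edge is collapsed, so all contracted vertices are marked. None of them lies in $S'$, since $m_x-sm_x$ would be a non-zero real null vector in $A$ or $B$. Hence $S'\subseteq S$.
\end{proof}

\section{Sufficiency of the counts}\label{suf}

\begin{theorem}\label{main}
Let $n\geq3$ be odd, let $\mathcal C_{nv}$ act on $\tilde G$ freely on the vertices, and let $p$ be a $\mathcal C_{nv}$-generic configuration. Then $(\tilde G,p)$ is infinitesimally rigid if and only if $(C_\rho)$ holds for every irreducible representation $\rho$. More precisely, $(C_1)$ and $(C_\rho)$ together imply that every $\rho$-motion is trivial.
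\end{theorem}
\begin{proof}
Necessity is Proposition~\ref{necess}. For sufficiency, let $m$ be a non-trivial $\rho$-motion, $\X$ its family of bodies, and $H$ the set of free edges covered by $\X$. We show that $\X$ violates $(C_\rho)$. All sums are over $\X/\Gamma$.

If $\rho=1$, then $H$ has rank less than $2|V|-1=b_1(\tilde V)$, and Proposition~\ref{bodies} gives the violation. So let $\rho\ne1$ and assume $(C_1)$. Then $\tilde G$ has a spanning $1$-tight subgraph. Hence $H$ has rank $2|V|-1$, and $m$ is non-zero at every vertex.

If $\rho=\sg$, Lemma~\ref{ind} shows that no body contains a fixed edge. So no $K_X$ contains a reflection, and $\sum b_\sg(X)=\sum b_1(X)=2|V|-1<b_\sg(\tilde V)$.

Let $\rho=\rho_j$. Each $K_X$ is standard, since $m$ is trivial and non-zero on $X$. So $b_\rho(X)=2b_1(X)+1$ if $K_X$ contains a reflection, and $b_\rho(X)=2b_1(X)$ otherwise.

\step{Case 1: every singular circuit in $H$ is collapsed.} By Proposition~\ref{bodies}, $\sum b_1(X)=2|V|-1$. By Proposition~\ref{B}, any two fixed edges covered by $\X$ are covered by the same orbit of bodies. So at most one orbit has a reflection in its stabiliser, and $\sum b_\rho(X)\le4|V|-1$. This is a violation if $\rho\ne\tau$. If $\rho=\tau$, a covered fixed edge would make $m$ the constant motion, by Lemma~\ref{ind}. So in that case the sum is $4|V|-2<b_\tau(\tilde V)$.

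\step{Case 2: $H$ contains a singular circuit $C$ that is not collapsed.} Then $C$ is exceptional, by Proposition~\ref{A}. Also $\rho\ne\tau$, because for $\tau$ the constant motion is a solution. Choose an edge $e_0$ in a core of $C$, an edge $e_1$ in a link, and a spanning $1$-tight $T\subseteq H$ containing $C-e_0$.

By Lemma~\ref{uniq}, $m$ is the unique solution of $T+e_0$, whatever the direction of $e_0$. Put $T'=T+e_0-e_1$, with $t_{e_0}$ generic. As $t_{e_1}$ is generic, $m$ spans a generic line of $\F(T')$. By Lemma~\ref{ind}, no body contains a fixed edge.

Split $H$ into the edges $H_0$ collapsed by $m$ and the remaining edges $H_1$. Each body belongs to one of the two parts. By Lemma~\ref{col}(i), $H_0$ is spanned by $(T\cap H_0)+e_0$. The line of $m$ depends only on the directions in $T\cap H_1$. So the direction of every edge of $H_1$ is a function of these, and $T\cap H_1$ spans $H_1$.

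By Lemma~\ref{uniq} and Proposition~\ref{A}, a singular circuit that is not collapsed meets both $H_0$ and $H_1$. So Proposition~\ref{bodies} applies to each part separately, and gives $\sum b_1(X)\le|T|+1=2|V|$. Moreover $\varepsilon_\rho(\X)=1$, since $C$ meets both parts. Thus $\sum b_\rho(X)-\varepsilon_\rho(\X)\le4|V|-1<b_\rho(\tilde V)$.
\end{proof}

\begin{corollary}\label{pp}
Theorem~\ref{main} remains true with the terms $\varepsilon_\rho$ omitted if and only if $n$ is a prime power.
\end{corollary}
\begin{proof}
If $n$ is a prime power, then $K_+$ or $K_-$ is trivial for each $j$; say $K_+=1$. There are no necklaces, and all beads have plane $B$. In a chain, the product of any two $R_i$ is a product of gains, so it lies in $\Gamma$. If both act on $B$, this product is the identity on $A$, and hence trivial. So all gains fix a common non-zero vector of $B$. This is a constant solution, so the circuit is collapsed. Hence Case 2 of the proof above never occurs.

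Otherwise write $n=n_+n_-$ with coprime $n_\pm>1$. After exchanging the two factors if necessary, we can choose $j\equiv\mp1\pmod{n_\pm}$. Let $\tilde G$ have two vertex orbits $x,y$, with loops of orders $n_+,n_-$, and the edges $\{x,y\}$ and $\{x,sy\}$ for a reflection $s$. This dihedral circuit is a necklace for $\rho_j$, so it is flexible.

It satisfies $(C_1)$ and $(C_\sg)$, by (J2) and Proposition~\ref{necess}. For two-dimensional $\rho$ the table gives $b_\rho\ge b_1+b_\sg$. So every cover has $\sum b_\rho(X)\ge3+4=7$, which suffices for $\rho=\tau$. For other $\rho$, equality would force $\sum b_1(X)=3$. The circuit would then be covered by one orbit of sets $X$ with $b_1(X)=3$. A set containing all four edges with $b_1(X)=3$ consists of two $K_X$-orbits, so $K_X=\Gamma$ and $b_\rho(X)=8$. Hence all the uncorrected counts hold.
\end{proof}

For $n=15$, this example consists of six pentagons and ten triangles joined by sixty bars. In its flex, every polygon translates.

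\begin{corollary}\label{centre}
Suppose $\tilde G$ has a vertex $o$ at the centre, and $\Gamma$ acts freely on the other vertices. Choose an odd $q>1$ coprime to $n$, and a rotation $\kappa$ of order $q$. Let $\tilde G'$ be the $\mathcal C_{nq,v}$-symmetric graph induced from $\tilde G-o$, with each edge $\{o,x\}$ replaced by the loop $\{x,\kappa x\}$. Then $\tilde G$ is generically infinitesimally rigid if and only if $\tilde G'$ satisfies $(C_\rho)$ for every irreducible $\rho$ with $\rho(\kappa)=1$.
\end{corollary}
\begin{proof}
These $\rho$ correspond to the irreducible representations of $\Gamma$. After subtracting a constant, a $\rho$-motion of $\tilde G$ has $m_o=0$. Since $\rho(\kappa)=1$, the loop imposes $m_x\in p_x\otimes\rho$, exactly as the edge to $o$ does. So the $\rho$-motions of the two graphs correspond, as do the trivial ones. Now apply Proposition~\ref{necess} and the last assertion of Theorem~\ref{main}.
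\end{proof}

\section{Further work}\label{fut}

Two cases of the plane problem are not covered here. The first is that of joints on mirror lines other than the centre. Such joints can be collinear, and they give further vertices whose values are confined to a plane. Both the reductions and the list in Lemma~\ref{four} would need to be extended. The second is that of even $n$. There Theorem~\ref{jkt} fails because of Bottema's mechanism \cite{JKT}, and subgraphs with half-turn symmetry invalidate Lemma~\ref{ind}.

\end{document}
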